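\documentclass[11pt]{amsart}
\usepackage{amsthm, amsmath, amssymb, mathtools}
\usepackage[margin=1in]{geometry}
\usepackage[shortlabels]{enumitem}
\usepackage{thm-restate}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=blue, urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}

\newcommand{\st}{\:\colon}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\bx}{\mathbf{x}}
\DeclareMathOperator{\capp}{cap}

\title{On the toughness threshold for positive resistance curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 05C42; Secondary 05C05, 05C45, 05C72, 52B40}
\keywords{resistance curvature, toughness, fractional Hamiltonicity, spanning tree polytope, minimum spanning tree}

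\begin{document}
\begin{abstract}
A graph is resistance positive (RP) if some positive weighting of its edges makes the resistance curvature of every vertex positive, and resistance nonnegative (RN) if some such weighting makes it nonnegative.
The toughness needed to force either property was known to lie between $3/2$ and $2$.
In this paper, we improve both bounds.
First, we prove that every $5/3$-tough graph on at least three vertices is RP, admits edge weights of constant curvature, and is fractionally Hamiltonian.
This goes below the constant $2$ conjectured by Scheinerman and Ullman and recently established by Chen and Tang.
We then construct, for every $\tau<397/244=1.627\ldots$ and every sufficiently large $n$, an $n$-vertex $\tau$-tough graph that is not RN.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

A basic problem in Riemannian geometry is to decide which manifolds carry a metric of positive curvature.
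Several notions of curvature are available for graphs, among them those of Forman~\cite{Forman}, Ollivier~\cite{Ollivier}, and Lin, Lu, and Yau~\cite{LLY}, and each gives a discrete version of this problem.
We consider the scalar curvature that Devriendt and Lambiotte~\cite{DL} defined from effective resistances.
For this curvature, the problem is closely tied to toughness and Hamiltonicity.

Let $G=(V,E)$ be a finite simple connected graph with positive edge weights $\bc=(c_e)_{e\in E}$.
Draw a spanning tree $T$ with probability proportional to $\prod_{e\in T}c_e$.
The \emph{relative resistance} of an edge $e$ and the \emph{resistance curvature} of a vertex $v$ are
\[
   r_e(\bc):=\Pr(e\in T)
   \qquad\text{and}\qquad
   p_v(\bc):=1-\frac12\sum_{e\ni v}r_e(\bc).
\]
The curvatures always sum to $1$.
In the terminology of Devriendt~\cite{Devriendt}, the graph $G$ is \emph{resistance nonnegative} (RN) if some $\bc$ makes all curvatures nonnegative, and \emph{resistance positive} (RP) if some $\bc$ makes them all positive.

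Both properties can be read off the \emph{spanning tree polytope} $P(G)\subseteq\bbR^E$, the convex hull of the indicator vectors of the spanning trees of $G$.
Its relative interior is denoted by $P(G)^\circ$.

\begin{theorem}[Devriendt~{\cite[Section~2]{Devriendt}}]\label{thm:devriendt}
As $\bc$ ranges over all positive edge weights of a connected graph $G$, the vectors $(r_e(\bc))_{e\in E}$ form exactly the set $P(G)^\circ$.
\end{theorem}

Write $c(H)$ for the number of components of a graph $H$.
Following Chv\'atal~\cite{Chvatal}, we say that $G$ is \emph{$\tau$-tough} if $|S|\ge\tau\,c(G-S)$ whenever $c(G-S)\ge2$.
Hamiltonian graphs are RP~\cite{Devriendt}, and RP graphs are $1$-tough by a result of Fiedler~\cite[Theorem~3.4.18]{Fiedler}.
Fiedler conjectured the converse of the latter statement.
Agrahari, Bibby, Boros, Garcia, Heidercheidt, and Wang~\cite{ABBGHW} disproved it by exhibiting a $1$-tough non-RN graph of every order $n\ge9$.
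Garcia~\cite{Garcia} then showed that RN and RP are equivalent for $1$-tough graphs.
This leaves the following quantitative question.

\begin{question}\label{q:threshold}
How much toughness is needed to force a graph to be RN, or equivalently RP?
\end{question}

Devriendt~\cite[Conjecture~6.4]{Devriendt} conjectured that a finite amount suffices, and Wang~\cite{Wang} proved this by way of fractional Hamiltonicity.
A graph is \emph{fractionally Hamiltonian} if its edges can be given weights in $[0,1]$, with total $|V|$, so that every nontrivial edge cut has weight at least $2$.
Scheinerman and Ullman~\cite[Section~2.3]{SU} conjectured that $2$-tough graphs have this property, and observed that no constant below $3/2$ would do.
Wang showed that fractionally Hamiltonian graphs are RP, and that every other connected graph on at least three vertices has a non-Hamiltonian chordal spanning supergraph.
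Together with a theorem of Kabela and Kaiser~\cite{KK}, this implies that $10$-tough graphs are RP.
Wang also extended the construction of~\cite{ABBGHW} to obtain non-RN graphs with toughness tending to $3/2$.
Most recently, Chen and Tang~\cite{CT} proved that $2$-tough chordal graphs are Hamiltonian-connected and deduced the conjecture of Scheinerman and Ullman.

Let $\tau_{\mathrm{RN}}$, $\tau_{\mathrm{RP}}$, and $\tau_{\mathrm{FH}}$ be the infima of those $\tau$ for which all $\tau$-tough graphs on at least three vertices are RN, RP, and fractionally Hamiltonian, respectively.
The results above give
\[
   \frac32\le\tau_{\mathrm{RN}}=\tau_{\mathrm{RP}}\le\tau_{\mathrm{FH}}\le2.
\]
In this paper, we show that neither end of this range is the answer.
Our first result lowers the upper bound, and it also allows the curvature to be prescribed.

\begin{restatable}{theorem}{upperbound}\label{thm:upper}
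Let $G=(V,E)$ be a $5/3$-tough graph with $|V|\ge3$.
\begin{enumerate}
   \item For every $\bp\in(0,\frac12)^V$ whose entries sum to $1$, there are positive edge weights with curvature vector $\bp$.
   In particular, $G$ is RP and admits weights of constant curvature $1/|V|$.
   \item $G$ is fractionally Hamiltonian.
\end{enumerate}
\end{restatable}

Our second result raises the toughness of the counterexamples in~\cite{ABBGHW,Wang} past $3/2$.

\begin{restatable}{theorem}{lowerbound}\label{thm:lower}
For every $\tau<397/244$ and every sufficiently large $n$, there is an $n$-vertex $\tau$-tough graph that is not RN.
\end{restatable}

By Wang's theorem, these graphs are not fractionally Hamiltonian either.
We do not determine the exact answer to Question~\ref{q:threshold}, but the two theorems confine it to an interval of length less than $1/25$.

\begin{corollary}
We have
\[
   1.627<\frac{397}{244}\le\tau_{\mathrm{RN}}=\tau_{\mathrm{RP}}\le\tau_{\mathrm{FH}}\le\frac53<1.667.
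\]
\end{corollary}

Bauer, Broersma, and Veldman~\cite{BBV} found chordal graphs with no Hamiltonian path and toughness arbitrarily close to $7/4$.
Hence Theorem~\ref{thm:upper} cannot come from a better toughness bound for Hamiltonicity of chordal graphs.
Instead, we dualize the degree constraints with vertex weights, as Held and Karp~\cite{HK} did for the traveling salesman problem, and estimate the weight of a minimum spanning tree directly.

\begin{restatable}{theorem}{lighttree}\label{thm:tree}
Let $G=(V,E)$ be a $5/3$-tough graph with $|V|\ge3$, and let $y\in\bbR^V$.
If $y'\ge y''$ are the two largest entries of $y$, then $G$ has a spanning tree $T$ with
\[
   \sum_{v\in V}y_v\deg_T(v)\le 2\sum_{v\in V}y_v-y'-y''.
\]
\end{restatable}

The right-hand side is the value that a Hamiltonian path between the two heaviest vertices would give.
To prove Theorem~\ref{thm:tree}, we run Kruskal's algorithm~\cite{Kruskal} and bound the cost of each growing component by a potential that measures how far the component is from being $5/3$-tough.

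\subsection*{Organization}
Section~\ref{sec:deficiency} introduces the potential and establishes its combinatorial properties.
In Section~\ref{sec:trees}, we follow the potential through Kruskal's algorithm and prove Theorems~\ref{thm:tree} and~\ref{thm:upper}.
Section~\ref{sec:construction}, which can be read independently, contains the proof of Theorem~\ref{thm:lower}.

\section{The Deficiency of a Nested Pair}\label{sec:deficiency}

Fix a graph $G=(V,E)$.
For $A\subseteq V$, let $c(A):=c(G[A])$, with $c(\emptyset)=0$, and let $N(A)$ be the set of vertices outside $A$ that have a neighbor in $A$.
We say that $A$ \emph{dominates} a set $U$ if $U\subseteq A\cup N(A)$.
For $L\subseteq U\subseteq V$, define the \emph{deficiency}
\[
   \varphi(L,U):=\max_{A\subseteq L}\bigl(5c(A)-3|N(A)\cap U|\bigr),
   \qquad\text{and put}\qquad
   \delta(U):=\varphi(U,U).
\]
A set $A$ attaining the maximum is \emph{optimal} for $(L,U)$.
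Maxima of this kind go back to Jung's scattering number~\cite{Jung}, and a version for toughness $2$ is used in~\cite{CT}.
Note that $\varphi(L,U)$ is nondecreasing in $L$, that $0\le\varphi(L,U)\le\delta(U)$, and that $\delta(U)\ge5$ if $U\ne\emptyset$.

Our potential is twice the deficiency, less a bounded correction.
For integers $f\le d$, possibly negative, let
\[
   \psi(f,d):=2f-g(f,d)
   \qquad\text{and}\qquad
   \psi_0(f,d):=2f-g_0(f,d),
\]
where $g$ and $g_0$ are given by the following table.
\[
\begin{array}{c|c|ccc|c|c}
   d-f       & \le2       & 3 & 3 & 3 & 4          & \ge5\\
   f\bmod 3  & \text{any} & 0 & 1 & 2 & \text{any} & \text{any}\\ \hline
   g(f,d)    & 3          & 3 & 2 & 1 & 1          & 0\\
   g_0(f,d)  & 6          & 3 & 2 & 4 & 2          & 0
\end{array}
\]
Call $(f,d)$ \emph{exceptional} if $d-f=3$ and $f\equiv1\pmod 3$.
The following properties are read directly from the table.
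\begin{enumerate}[label=(P\arabic*)]
   \item\label{P1} $\psi$ is nondecreasing in each variable, $\psi_0\le\psi$, and $2f-3\le\psi(f,d)\le2f$.
   \item\label{P2} Subtracting $3$ from both $f$ and $d$ decreases each of $\psi$ and $\psi_0$ by $6$.
   \item\label{P3} Always $\psi_0(f,d)\le2d-6$.
   If $d-f\ge3$, then $\psi_0(f,d)\le2d-9$ unless $(f,d)$ is exceptional, in which case $\psi_0(f,d)=2d-8$.
   \item\label{P4} $\psi(1,4)=0$, $\psi(2,4)=\psi(1,5)=1$, and $\psi(2,5)=3$.
\end{enumerate}
We abbreviate $\psi[L,U]:=\psi(\varphi(L,U),\delta(U))$, and likewise for $\psi_0$.
Thus $\psi[L,U]$ is nondecreasing in $L$, and $\psi[\emptyset,U]=\psi_0[\emptyset,U]=0$ for $U\ne\emptyset$.
We first describe what happens when $U$ grows.

\begin{lemma}\label{lem:basic}
Let $L\subseteq U\subseteq U'\subseteq V$, and let $k=|N(L)\cap(U'\setminus U)|$.
\begin{enumerate}[label=(\roman*)]
   \item If some optimal set for $(L,U)$ does not dominate $U$, then $\delta(U)\ge\varphi(L,U)+5$, and hence $\psi[L,U]=\psi_0[L,U]=2\varphi(L,U)$.
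   \item $\varphi(L,U')\ge\varphi(L,U)-3k$ and $\psi[L,U']\ge\psi[L,U]-6k$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), let $A$ be such a set.
Then $U\setminus N(A)$ induces at least one more component than $A$ does, and all its neighbors in $U$ belong to $N(A)$.

The first inequality in (ii) holds because every subset of $L$ has at most $k$ neighbors in $U'\setminus U$.
If $k<|U'\setminus U|$, then no subset of $L$ dominates $U'$, so (i) and \ref{P1} give $\psi[L,U']=2\varphi(L,U')\ge\psi[L,U]-6k$.
If $k=|U'\setminus U|$, then $\delta(U')\ge\delta(U)-3k$, and the second inequality follows from \ref{P1} and \ref{P2}.
\end{proof}

The next lemma explains the role of $\psi_0$.
When two pairs are merged, the sum of their potentials is bounded even by this smaller function.

\begin{lemma}[Merging]\label{lem:merge}
Let $U$ be the disjoint union of $U_1$, $U_2$, and $W$.
Let $L_i\subseteq U_i$ for $i=1,2$, and let $L=L_1\cup L_2$.
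If $N(L_i)\cap U\subseteq U_i$ for $i=1,2$, then
\[
   \psi_0[L,U]\ge\psi[L_1,U_1]+\psi[L_2,U_2].
\]
\end{lemma}

\begin{proof}
Put $f=\varphi(L,U)$, $d=\delta(U)$, $f_i=\varphi(L_i,U_i)$, and $d_i=\delta(U_i)$, and let $A_i$ be optimal for $(L_i,U_i)$.
By hypothesis, the expression defining $\varphi(L,U)$ is additive over $L_1$ and $L_2$.
Hence $f=f_1+f_2$, and $A_1\cup A_2$ is optimal for $(L,U)$.
If this set does not dominate $U$, we are done by Lemma~\ref{lem:basic}(i).

We may therefore assume that $W=\emptyset$ and that $A_i$ dominates $U_i$ for $i=1,2$.
Let $B$ be optimal for $(U_1,U_1)$.
No edge joins $B$ to $A_2$.
The set $B\cup A_2$ has the same neighbors in $U_1$ as $B$, and it has the same neighbors in $U_2$ as $A_2$, namely all of $U_2\setminus A_2$.
Thus $d\ge d_1+f_2$.
By symmetry,
\[
   d-f\ge\max\{d_1-f_1,\ d_2-f_2\}.
\]

Writing $g_i=g(f_i,d_i)$ for $i=1,2$, we must show that $g_0(f,d)\le g_1+g_2$.
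This is clear if $d-f\ge5$.
If $d-f=4$, then $g_1,g_2\ge1$, and if $d-f\le2$, then $g_1=g_2=3$.
Finally, let $d-f=3$, and let $r_i\in\{0,1,2\}$ be the residue of $f_i$ modulo $3$.
Then $g_1+g_2\ge6-r_1-r_2$.
The right-hand side equals $g_0(f,d)$ when $r_1+r_2\in\{3,4\}$, and it is at least $4\ge g_0(f,d)$ otherwise.
\end{proof}

We now show that passing back from $\psi_0$ to $\psi$ along a chain of pairs yields a definite gain.
This is the main step in the proof of Theorem~\ref{thm:tree}.

\begin{lemma}[Shifting]\label{lem:shift}
Let $\cdots\subseteq L_2\subseteq L_1\subseteq L_0=U_1\subseteq U_2\subseteq\cdots$ be subsets of $V$, with $L_i=\emptyset$ and $U_i\ne\emptyset$ for all large $i$.
For $i\ge1$, define $k_i,z_i\ge0$ by
\[
   k_i=|N(L_i)\cap(U_{i+1}\setminus U_i)|,
   \qquad
   k_i+z_i=|N(L_{i-1})\cap(U_{i+1}\setminus U_i)|.
\]
Then
\[
   \sum_{i\ge1}\bigl(\psi[L_{i-1},U_{i+1}]-\psi_0[L_i,U_i]+6k_i+3z_i\bigr)\ge6.
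\]
\end{lemma}

\begin{proof}
Let $\xi_i=\sum_{j\ge i}k_j$.
For $i\ge1$, define
\[
\begin{aligned}
   f_i&=\varphi(L_i,U_i)-3\xi_i, &\qquad
   d_i&=\delta(U_i)-3\xi_i, &\qquad
   h_i&=\varphi(L_{i-1},U_{i+1})-3\xi_{i+1},\\
   P_i&=\psi(f_i,d_i), &
   Q_i&=\psi_0(f_i,d_i), &
   R_i&=\psi(h_i,d_{i+1}).
\end{aligned}
\]
For large $i$, we have $d_i\ge5$ and $P_i=Q_i=R_i=0$.
By \ref{P2}, the lemma asserts that
\begin{equation}\label{eq:goal}
   S+3\sum_{i\ge1}z_i\ge6,
   \qquad\text{where } S:=\sum_{i\ge1}(R_i-Q_i).
\end{equation}
Lemma~\ref{lem:basic}(ii) and monotonicity in $L$ give
\begin{gather}
   R_i\ge P_i\ge Q_i
   \quad\text{and}\quad
   R_i\ge P_{i+1}\ge Q_{i+1}
   \qquad\text{for } i\ge1,\label{eq:adjacent}\\
   h_{i+1}\ge f_i
   \quad\text{and}\quad
   R_{i+1}\ge P_i
   \qquad\text{for } i\ge1 \text{ with } z_{i+1}=0,\label{eq:previous}\\
   h_1\ge d_1-3z_1.\label{eq:first}
\end{gather}
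All terms of $S$ are nonnegative, so \eqref{eq:goal} holds if $\sum_i z_i\ge2$.
If $z_1=0$, then $R_1-Q_1\ge(2d_1-3)-(2d_1-6)=3$, so \eqref{eq:goal} holds as soon as some other $z_i$ is positive.
From now on, we may assume that $z_1\le1$ and $z_i=0$ for all $i\ge2$.

For $j\ge1$, consider the sums
\[
   \sigma_j:=\sum_{i=j,\,j+2,\ldots}(R_{i+1}-Q_i)
   \qquad\text{and}\qquad
   B_j:=\sum_{i=j,\,j+2,\ldots}(R_i-Q_{i+1}).
\]
Their terms are nonnegative by \eqref{eq:adjacent} and \eqref{eq:previous}.
Regrouping gives
\[
   B_j=R_j+\sigma_{j+1},
   \qquad
   \sigma_j=B_{j+1}-Q_j,
   \qquad
   S=B_1+B_2-Q_1.
\]
In particular, $\sigma_j\ge\max\{P_j-Q_j,\,-Q_j\}$.

We first claim that
\begin{equation}\label{eq:sigma}
   \sigma_j\ge3\ \text{ if } d_j\le3,
   \qquad
   \sigma_j\ge1\ \text{ if } d_j=4.
\end{equation}
We use downward induction on $j$, the claim being vacuous for large $j$.
If $d_j-f_j\le2$, then $\sigma_j\ge P_j-Q_j=3$.
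If $d_j-f_j\ge3$, then \eqref{eq:sigma} follows from $\sigma_j\ge-Q_j$ and \ref{P3}, except when $(f_j,d_j)=(1,4)$.
In that case $Q_j=0$.
If $d_{j+2}\ge5$, then $\sigma_j\ge R_{j+1}\ge\psi(1,5)=1$ by \eqref{eq:previous}.
Otherwise $\sigma_j\ge\sigma_{j+2}\ge1$ by induction.
This proves \eqref{eq:sigma}.

Next, let $\beta(h):=\max\{0,\,h,\,2h-3\}$.
We claim that
\begin{equation}\label{eq:B}
   B_j\ge\beta(h_j).
\end{equation}
Since $B_j\ge0$ and $B_j\ge R_j\ge2h_j-3$, it remains to show that $R_j+\sigma_{j+1}\ge h_j$ when $h_j\in\{1,2\}$.
If $d_{j+1}\ge5$, then $R_j\ge h_j$ by \ref{P4}.
If $d_{j+1}=4$, then $R_j=h_j-1$ and $\sigma_{j+1}\ge1$.
If $d_{j+1}\le3$, then $R_j\ge2h_j-3$ and $\sigma_{j+1}\ge3$.
This proves \eqref{eq:B}.

Now write $f=f_1$ and $d=d_1$.

\smallskip
\noindent\emph{Case 1: $z_1=0$.}
By \eqref{eq:previous}, \eqref{eq:first}, and \eqref{eq:B}, we have $S\ge\beta(d)+\beta(f)-\psi_0(f,d)$.
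If $d-f\le2$, this is at least $d+f-(2f-6)\ge6$.
If $d-f\ge3$ and $(f,d)$ is not exceptional, it is at least $(2d-3)-(2d-9)=6$.
If $(f,d)$ is exceptional, then either $f\ge1$, so that $\beta(f)\ge1$, or $d\le1$, so that $\beta(d)\ge2d-2$.
Either way, $S\ge(2d-2)-(2d-8)=6$.

\smallskip
\noindent\emph{Case 2: $z_1=1$.}
Here we need $S\ge3$.
Some vertex of $U_2\setminus U_1$ has no neighbor in $L_1$, so no subset of $L_1$ dominates $U_2$ or $U_3$.
Lemma~\ref{lem:basic} therefore gives $d_2\ge f+5$ and $R_2=2h_2\ge2f$.
Hence $B_2\ge\max\{0,2f\}$, and
\[
   S\ge B_1+\max\{0,-2f\}+g_0(f,d),
   \qquad\text{where } B_1\ge\beta(d-3).
\]
We are done if $g_0(f,d)\ge3$.
If $g_0(f,d)=2$, then $d-f=4$ or $(f,d)$ is exceptional.
So either $f<0$, or $d\ge4$ and $B_1\ge1$, and again $S\ge3$.
Finally, suppose that $g_0(f,d)=0$, so that $d\ge f+5$.
Then $B_1\ge f+2$ and $S\ge2+|f|$, which suffices unless $f=0$.
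If $f=0$, then $h_1\ge2$ and $d_2\ge5$, and so $S\ge B_1\ge R_1\ge\psi(2,5)=3$.
\end{proof}

\section{Light Spanning Trees in Tough Graphs}\label{sec:trees}

Let $G=(V,E)$ be connected, and let $y\in\bbR^V$.
For an edge $e=uv$, put $m(e):=(y_u+y_v)/2$.
Assume for now that $y$ is \emph{generic}, meaning that its entries are distinct and the numbers $m(e)$ are distinct.
Kruskal's algorithm starts from the edgeless forest on $V$, scans the edges in increasing order of $m$, and adds each edge that joins two different components.

A \emph{cluster} is the vertex set $K$ of a component of the forest at some stage, and $T_K$ denotes that component.
The \emph{birth time} $t(K)$ is $y_v$ if $K=\{v\}$, and is $\max_{e\in T_K}m(e)$ otherwise.
For $a\in\bbR$, let $K_a:=\{v\in K\st y_v\le a\}$ and $a^+:=\max\{a,0\}$.
We define the \emph{cost} and the \emph{potential} of $K$ at time $t$ by
\[
   C_K(t):=\sum_{v\in K}(t-y_v)^+-\sum_{e\in T_K}(t-m(e))^+,
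   \qquad
   \Psi_K(t):=\int_0^\infty\psi[K_{t-\rho},K_{t+\rho}]\,d\rho.
\]
The integrand is a step function that vanishes for large $\rho$.
The following bound requires no assumption on toughness.

\begin{proposition}\label{prop:potential}
For every cluster $K$ and every $t\ge t(K)$, we have $6C_K(t)\le\Psi_K(t)$.
\end{proposition}

\begin{proof}
We use induction on $|K|$.
Say that a step of the algorithm \emph{attaches} $w$ if it adds an edge $e_w=uw$ such that $y_u<y_w$ and $w$ was isolated before the step.
In this case, $e_w$ minimizes $m$ among the edges of $G$ at $w$.
Starting from $K$, undo attaching steps for as long as possible.
This writes $K=J\cup W$, where the cluster $J$ is a single vertex or was formed by a nonattaching step, and the vertices of $W$ were then attached one at a time.
Translating $y$ and $t$ by a common constant, we may assume that $t(J)=0$.
Then $t\ge0$ and
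\begin{equation}\label{eq:W}
   y_w>m(e_w)>0\qquad\text{for all } w\in W.
\end{equation}
Let $I:=\int_0^\infty\psi_0[K_{-\rho},K_\rho]\,d\rho$.
It suffices to prove that
\begin{equation}\label{eq:two}
   I\ge6C_K(0)
   \qquad\text{and}\qquad
   \Psi_K(t)-I\ge6\bigl(C_K(t)-C_K(0)\bigr).
\end{equation}

Consider the first inequality.
If $J$ is a single vertex, both sides are zero.
Otherwise $J$ is the union of two clusters $J^1$ and $J^2$, joined by an edge $uv$ with $y_u<0<y_v$.
The vertex $v$ was not isolated before this step, so both clusters have negative birth time.
By \eqref{eq:W}, we have $C_K(0)=C_{J^1}(0)+C_{J^2}(0)$, and $K_{-\rho}$ is disjoint from $W$.
Every edge $e$ between two different sets among $J^1,J^2,W$ has $m(e)\ge0$.
On the other hand, for all but finitely many $\rho>0$, every edge $e$ with one end in $K_{-\rho}$ and the other in $K_\rho$ has $m(e)<0$.
For these $\rho$, Lemma~\ref{lem:merge} gives
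\[
   \psi_0[K_{-\rho},K_\rho]\ge\psi[J^1_{-\rho},J^1_\rho]+\psi[J^2_{-\rho},J^2_\rho].
\]
Integrating and applying the induction hypothesis, we get $I\ge\Psi_{J^1}(0)+\Psi_{J^2}(0)\ge6C_K(0)$.

For $t=0$, the second inequality in \eqref{eq:two} follows from $\psi\ge\psi_0$, so let $t>0$.
For $s>0$, define
\[
   X(s):=\{w\in K\st y_w>s\text{ and $w$ has a neighbor in }K_{2s-y_w}\}.
\]
The edges $e\in T_K$ with $m(e)\le s$ form a tree on $J\cup\{w\in W\st m(e_w)\le s\}$, and this set is the disjoint union of $K_s$ and $X(s)$.
There are thus $|K_s|+|X(s)|-1$ such edges, and
\begin{equation}\label{eq:cost}
   C_K(t)-C_K(0)=\int_0^t\bigl(1-|X(s)|\bigr)\,ds.
\end{equation}

We now reflect a point $\theta\in(0,t)$ repeatedly in $0$ and in $t$.
That is, we set
\[
   a_0=b_1=\theta,\qquad b_2=2t-\theta,\qquad
   b_{i+2}=b_i+2t\quad\text{and}\quad a_i=-b_i\quad\text{for } i\ge1.
\]
Then $a_{i-1}+b_{i+1}=2t$ for all $i\ge1$.
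As $\theta$ runs through $(0,t)$, the point $b_i$ runs through $((i-1)t,it)$ at unit speed, and the points $a_0,a_1,\ldots$ together cover $(-\infty,t)$ once, up to a discrete set.
Apply Lemma~\ref{lem:shift} to the sets $L_i=K_{a_i}$ and $U_i=K_{b_i}$, and integrate over $\theta$.
The first two terms give
\[
   \int_0^t\sum_{i\ge1}\psi[L_{i-1},U_{i+1}]\,d\theta=\Psi_K(t)
   \qquad\text{and}\qquad
   \int_0^t\sum_{i\ge1}\psi_0[L_i,U_i]\,d\theta=I.
\]
The sum $\sum_{i\ge1}\bigl(k_i+(k_i+z_i)\bigr)$ counts the pairs $(w,j)$, with $w\in K$ and $j\ge0$, such that $w$ has a neighbor in $K_{a_j}$ and $|a_j|<y_w\le2t-a_j$.
Hence a vertex $w$ contributes to its integral the length of the set
\[
   \{a\in\bbR\st \text{$w$ has a neighbor in $K_a$ and } |a|<y_w\le2t-a\}.
\]
Under the substitution $a=2s-y_w$, these conditions become $0<s\le t$ and $w\in X(s)$.
Therefore $\int_0^t\sum_{i\ge1}(2k_i+z_i)\,d\theta=2\int_0^t|X(s)|\,ds$, and Lemma~\ref{lem:shift} yields
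\[
   \Psi_K(t)-I+6\int_0^t|X(s)|\,ds\ge6t.
\]
By \eqref{eq:cost}, this is the second inequality in \eqref{eq:two}.
\end{proof}

Toughness enters only when we evaluate the potential of the last cluster.
This gives Theorem~\ref{thm:tree}, whose statement we recall.

\lighttree*

\begin{proof}
Since $G$ has finitely many spanning trees, we may assume by continuity that $y$ is generic.
Let $T=T_V$.
As $y'\ge t(V)$, we have
\[
   C_V(y')=y'-\sum_{v\in V}y_v+\frac12\sum_{v\in V}y_v\deg_T(v).
\]

Let $A\subseteq V$ be nonempty.
Each component of $G[A]$ is a component of $G-N(A)$.
If $G-N(A)$ is disconnected, then toughness gives $5c(A)-3|N(A)|\le0$.
Otherwise $c(A)=1$ and $N(A)=V\setminus A$, so $5c(A)-3|N(A)|=5-3|V\setminus A|$.
It follows that $\delta(V)=5$, that $\varphi(L,V)\le2$ when $|V\setminus L|=1$, and that $\varphi(L,V)=0$ when $|V\setminus L|\ge2$.
Thus the integrand of $\Psi_V(y')$ is at most $\psi(2,5)=3$ for $0<\rho\le y'-y''$, and is zero for larger $\rho$.
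Proposition~\ref{prop:potential} now gives $2C_V(y')\le y'-y''$, which is the required inequality.
\end{proof}

Theorem~\ref{thm:upper} follows by convexity.
For $\bx\in\bbR^E$ and $F\subseteq E$, we write $\bx(F)=\sum_{e\in F}\bx_e$.
We let $E(v)$ be the set of edges at $v$, and $E[S]$ the set of edges of $G[S]$.
Standard basis vectors are denoted by $\be$.

\upperbound*

\begin{proof}
Define an affine map $\pi\colon\bbR^E\to\bbR^V$ by $\pi(\bx)_v=1-\frac12\bx(E(v))$.
The polytope $\Pi:=\pi(P(G))$ lies in the hyperplane of vectors whose entries sum to $1$.
Let $u\ne v$ be vertices.
By Theorem~\ref{thm:tree}, every $y\in\bbR^V$ satisfies
\[
   \max_{\mathbf q\in\Pi}\,y\cdot\mathbf q\ge\frac{y'+y''}{2}\ge\frac{y_u+y_v}{2}.
\]
So no hyperplane strictly separates $\frac12(\be_u+\be_v)$ from $\Pi$, and this point belongs to $\Pi$.

The convex hull of the points $\frac12(\be_u+\be_v)$ is the set of vectors in $[0,\frac12]^V$ whose entries sum to $1$.
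Hence every $\bp$ as in (1) lies in the relative interior of $\Pi$.
An affine map carries the relative interior of a convex set onto the relative interior of its image~\cite[Theorem~6.6]{Rockafellar}, so $\bp=\pi(\bx)$ for some $\bx\in P(G)^\circ$.
By Theorem~\ref{thm:devriendt}, there are positive edge weights with relative resistances $\bx$, and their curvature vector is $\bp$.
This proves (1).

For (2), fix an edge $uv$, choose $\bx\in P(G)$ with $\pi(\bx)=\frac12(\be_u+\be_v)$, and let $\bx'=\bx+\be_{uv}$.
Then $\bx'\ge0$ and $\bx'(E(w))=2$ for every vertex $w$, so $\bx'(E)=|V|$.
Given a nontrivial cut, let $S$ be the side not containing $u$.
Then $\bx'(E[S])=\bx(E[S])\le|S|-1$, so the cut has weight $2|S|-2\bx'(E[S])\ge2$.
In particular, the cut around the two ends of an edge $e$ gives $4-2\bx'_e\ge2$.
Thus $\bx'\in[0,1]^E$, and $G$ is fractionally Hamiltonian.
\end{proof}

\section{Existence of Tough Non-RN Graphs}\label{sec:construction}

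To prove Theorem~\ref{thm:lower}, we take many copies of a small graph, make their terminals into a clique, and add vertices adjacent to all of the copies.
This pattern follows Chv\'atal~\cite{Chvatal} and Bauer, Broersma, and Veldman~\cite{BBV}, and we certify that the result is not RN by vertex weights, as in~\cite{Wang}.
The improvement comes from nesting the pattern several times, with most of the added vertices reaching only part of the way into each copy.

A \emph{gadget} is a graph $H$ with two distinguished cliques $R\subseteq R'$.
Given gadgets $(F_i,R_i,R_i')$ for $1\le i\le j$, form the gadget $\capp(F_1,\ldots,F_j)$ as follows.
Add two new vertices $w$ and $q$ to the disjoint union of the $F_i$, and set
\[
   R=\{w,q\},\qquad R'=\{w,q\}\cup R_1\cup\cdots\cup R_j.
\]
Then make $R'$ a clique, and join $w$ to every vertex of $R_1'\cup\cdots\cup R_j'$.

Let $H_0$ be a single edge $uv$, with $R=\{v\}$ and $R'=\{u,v\}$.
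We define four more gadgets:
\begin{itemize}
   \item $H_1=\capp(H_0,H_0)$;
   \item $H_2$ is $\capp(H_1,H_1,H_1)$ with the new vertex $w$ further joined to all other vertices;
   \item $H_3=\capp(H_2,H_0)$;
   \item $H_4=\capp(H_3,H_3,H_3)$.
\end{itemize}
They have $6$, $20$, $24$, and $74$ vertices, respectively.

Fix $\tau$ with $13/8\le\tau\le18/11$.
For a gadget $H$, let $\alpha(H)$ be the maximum over all $S\subseteq V(H)$ of
\[
   \tau\cdot\#\{\text{components of $H-S$ disjoint from $R$}\}-|S|,
\]
and define $\alpha'(H)$ in the same way with $R'$ in place of $R$.

\begin{lemma}\label{lem:cuts}
The following table gives upper bounds for $\alpha$ and $\alpha'$.
\[
\begin{array}{c|ccccc}
           & H_0    & H_1     & H_2      & H_3      & H_4\\ \hline
   \alpha  & \tau-1 & 2\tau-3 & 7\tau-11 & 2\tau-3  & 13\tau-21\\
   \alpha' & 0      & 2\tau-3 & 0        & 8\tau-13 & 24\tau-39
\end{array}
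\]
\end{lemma}

\begin{proof}
The bounds for $H_0$ are immediate.
Let $H=\capp(F_1,\ldots,F_j)$, and write $\alpha_i=\alpha(F_i)$ and $\alpha_i'=\alpha'(F_i)$.
A component of $H-S$ disjoint from $R'$ is a component of some $F_i-S$ disjoint from $R_i$.
If $w\notin S$, then it is also disjoint from $R_i'$.
Distinguishing whether $w\in S$, we obtain
\begin{equation}\label{eq:alphaprime}
   \alpha'(H)\le\max\Bigl\{\sum_i\alpha_i',\ \sum_i\alpha_i-1\Bigr\}.
\end{equation}
At most one component of $H-S$ meets the clique $R'$.
Such a component is disjoint from $R$ only if $w,q\in S$ and $R_i\not\subseteq S$ for some $i$.
For this $i$, every component of $F_i-S$ disjoint from $R_i$ is disjoint from the clique $R_i'$ as well.
Therefore
\begin{equation}\label{eq:alpha}
   \alpha(H)\le\max\Bigl\{\alpha'(H),\ \tau-2+\max_i\Bigl(\alpha_i'+\sum_{l\ne i}\alpha_l\Bigr)\Bigr\}.
\end{equation}
The same argument applies to $H_2$, where the term $\sum_i\alpha_i'$ in \eqref{eq:alphaprime} can be replaced by $0$ because $w$ is adjacent to every other vertex.
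Applying \eqref{eq:alphaprime} and \eqref{eq:alpha} in turn gives
\[
\begin{aligned}
   \alpha'(H_1)&\le\max\{0,\ 2\tau-3\}, &\qquad \alpha(H_1)&\le2\tau-3,\\
   \alpha'(H_2)&\le\max\{0,\ 6\tau-10\}, & \alpha(H_2)&\le\max\{0,\ 7\tau-11\},\\
   \alpha'(H_3)&\le\max\{0,\ 8\tau-13\}, & \alpha(H_3)&\le\max\{8\tau-13,\ 2\tau-3\},\\
   \alpha'(H_4)&\le\max\{24\tau-39,\ 6\tau-10\}, & \alpha(H_4)&\le\max\{24\tau-39,\ 13\tau-21\}.
\end{aligned}
\]
For $13/8\le\tau\le18/11$, these maxima are the entries of the table.
\end{proof}

Next, we assign a weight $y_v$ to every vertex of $H_4$.
In a copy of $H_0$ used to form $H_1$, the vertices $u$ and $v$ get weights $0$ and $1$.
In a copy of $H_0$ used to form $H_3$, they get weights $2$ and $4$.
The two new vertices of $H_i$ both get weight $2i$, for $1\le i\le4$.

For positive integers $k$ and $\ell$, let $G_{k,\ell}$ consist of $k$ disjoint copies of $H_4$ and three sets of new vertices $Z_{10}$, $Z_{14}$, and $Z_{16}$, of sizes
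\[
   |Z_{10}|=\lceil(18-11\tau)k\rceil,
   \qquad
   |Z_{14}|=\lceil(24\tau-39)k\rceil,
   \qquad
   |Z_{16}|=\ell.
\]
The vertices of $Z_j$ have weight $j$.
In addition to the edges of the copies, we join any two vertices whose weights sum to at least $16$.

\begin{lemma}\label{lem:tough}
If $\ell\ge2$, then $G_{k,\ell}$ is $\tau$-tough.
\end{lemma}

\begin{proof}
Let $G=G_{k,\ell}$, and suppose that $c(G-S)\ge2$.
The vertices of $Z_{16}$ are adjacent to all others, so $Z_{16}\subseteq S$.
As $\ell\ge\tau$, it suffices to show that $D:=\tau\,(c(G-S)-1)$ is at most $|S\setminus Z_{16}|$.
Let $s$ be the number of vertices of $S$ in the copies of $H_4$.

If $Z_{14}\not\subseteq S$, then one component of $G-S$ contains all remaining vertices of weight at least $2$.
Every other component lies in a copy of $H_2$ and avoids its clique $R'$.
Lemma~\ref{lem:cuts} gives $D\le s$.

If $Z_{14}\subseteq S$ and $Z_{10}\not\subseteq S$, then one component contains all remaining vertices of weight at least $6$.
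Every other component lies in a copy of $H_4$ and avoids its clique $R'$.
Hence $D\le s+(24\tau-39)k\le s+|Z_{14}|$.

Finally, suppose that $Z_{10}\cup Z_{14}\subseteq S$.
At most one component contains a vertex of weight $8$.
Every other component lies in a copy of $H_4$ and avoids its clique $R$.
Hence $D\le s+(13\tau-21)k\le s+|Z_{10}|+|Z_{14}|$.
\end{proof}

\begin{lemma}\label{lem:heavy}
Every spanning tree $T$ of $G_{k,\ell}$ satisfies
\[
   \sum_v y_v\bigl(\deg_T(v)-2\bigr)\ge(397-244\tau)k-16\ell-32.
\]
\end{lemma}

\begin{proof}
Give each edge the sum of the weights of its ends, so that $T$ has weight $\sum_v y_v\deg_T(v)$.
We compute a minimum spanning tree with Kruskal's algorithm.

For $i=1,2,3,4$, the edges added in forming $H_i$ from its constituent gadgets have weight at least $\lambda_i=2,4,8,12$, respectively.
Those of weight exactly $\lambda_i$ connect the constituents and $w$ to one another, and the lightest edge at $q$ has weight $3,6,10,14$, respectively.
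The edges added in forming $G_{k,\ell}$ have weight at least $16$, and those of weight exactly $16$ connect all copies of $H_4$ and all new vertices.
The copies of $H_0$ in $H_1$ and $H_3$ have edge weights $1<\lambda_1$ and $6<\lambda_3$.
Thus the algorithm spans each gadget before it reaches any edge leaving that gadget.
The resulting weights are as follows.
\[
\begin{array}{c|l|l}
       & \text{minimum spanning tree} & \text{total vertex weight}\\ \hline
   H_1 & 2\cdot1+2\cdot2+3=9          & 2\cdot1+4=6\\
   H_2 & 3\cdot9+3\cdot4+6=45         & 3\cdot6+8=26\\
   H_3 & 45+6+2\cdot8+10=77           & 26+6+12=44\\
   H_4 & 3\cdot77+3\cdot12+14=281     & 3\cdot44+16=148
\end{array}
\]
A minimum spanning tree of $G_{k,\ell}$ therefore has weight $281k+16(k+|Z_{10}|+|Z_{14}|+\ell-1)$, while $2\sum_vy_v=296k+20|Z_{10}|+28|Z_{14}|+32\ell$.
The difference is
\[
   k-4|Z_{10}|-12|Z_{14}|-16\ell-16
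   \ge\bigl(1-4(18-11\tau)-12(24\tau-39)\bigr)k-16\ell-32,
\]
and the coefficient of $k$ equals $397-244\tau$.
\end{proof}

\lowerbound*

\begin{proof}
We may assume that $13/8\le\tau<397/244$, and we note that $397/244<18/11$.
Increasing $k$ by one adds at most $76$ vertices to $G_{k,\ell}$.
Hence every sufficiently large $n$ is the order of some $G=G_{k,\ell}$ with $2\le\ell\le77$, where $k\to\infty$ as $n\to\infty$.
This graph is $\tau$-tough by Lemma~\ref{lem:tough}.

For large $n$, the lower bound in Lemma~\ref{lem:heavy} is positive.
Given positive edge weights $\bc$, average that bound over the associated random spanning tree $T$.
Since $\mathbb E[\deg_T(v)]-2=-2p_v(\bc)$, we obtain $\sum_vy_v\,p_v(\bc)<0$.
All $y_v$ are nonnegative, so some vertex has negative curvature.
Thus $G$ is not RN.
\end{proof}

\end{document}
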